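# Smooth images of toric varieties with Picard number one: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Occhetta and Wiśniewski's theorem says that a smooth projective variety of Picard number one dominated by a complete toric variety is a projective space. We give a short proof from standard facts. It does not use the Euler–Jaczewski sequence, the toric Chow lemma or resolution of singularities, and it does not quote any characterization of projective space. It also avoids a lemma of the original proof that is false as stated.

## 1. Introduction

**Theorem** (Occhetta–Wiśniewski [OW, Theorem 1]). *Work over an algebraically closed field of characteristic zero. Let $X$ be a complete toric variety, and let $Y$ be a smooth projective variety of dimension $n$ with $\rho(Y)=1$. If there is a surjective morphism $\varphi:X\to Y$, then $Y\cong\mathbf P^n$.*

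**Previous work.** Lazarsfeld [La] proved the case where $X$ is a projective space, answering a question of Remmert and Van de Ven. He used Mori's characterization of $\mathbf P^n$ by rational curves [Mo]. Later work on smooth images of toric varieties, such as [AWZ] and [To], addresses the conjecture that they are toric for every Picard number.

The only earlier argument I know for the full theorem is that of [OW]. It has four stages.

1. Modify $X$ using the toric Chow lemma, Blanchard's theorem and toric resolution.
2. Use the Euler–Jaczewski sequence [Ja] on the resulting smooth model.
3. Use [OW, Lemma 2] to make lifts of rational curves meet every boundary divisor that is not contracted.
4. Quote Mori's characterization.

**What is new.** We keep Lazarsfeld's strategy, and the idea from [OW] that positivity comes from vector fields vanishing on boundary divisors. The stages change as follows.

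- We work directly on a possibly singular toric variety that is finite over $Y$. Stages 1 and 2 reduce to a remark on polytopes and the fact that a regular function on a connected complete curve is constant (Lemma 1).
- Stage 3 is replaced by a computation with characters along a ramification divisor (Lemmas 2 and 3). This is the main new argument. It is longer than [OW, Lemma 2], but that lemma is false as stated. Section 5 gives a counterexample and shows that a global argument is needed here.
- Stage 4 is proved rather than quoted. The argument is Mori's, and it is short here because $Y$ is already known to be simply connected and covered by rational curves. A reader who grants Mori's characterization, as [OW] does, needs only the first paragraph of Section 4.

Pairing covectors along curves with invariant vector fields, and studying the branching of multivalued foliations, are in the spirit of Hwang and Mok [HM1, HM2]. No result of those papers is used.

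## 2. Standard facts

The data are defined over the algebraic closure of a finitely generated field. The hypotheses and the conclusion are unchanged by extension of algebraically closed fields. We may therefore work over $\mathbf C$. Fix an ample line bundle $A$ on $Y$.

A *rational curve* is a nonconstant morphism $f:\mathbf P^1\to Y$. Write $f^*T_Y=\bigoplus\mathcal O(a_j)$. The curve is *free* if all $a_j\ge0$. It is *very free* if all $a_j\geq 1$, or equivalently if $H^0(f^*\Omega_Y)=0$.

Besides basic toric geometry [Fu], we use the following three facts.

**(A)** A smooth projective unirational variety is simply connected [Se]. Thus $Y$ is simply connected. Since $Y$ is smooth, it remains so after removing a closed subvariety of codimension at least two.

**(B)** The free curves form a smooth open subscheme of $\operatorname{Hom}(\mathbf P^1,Y)$. For each connected component $V$ of this subscheme, the evaluation map $V\times\mathbf P^1\to Y$ is smooth. Every rational curve through a very general point of $Y$ is free. See [Ko, II.3].

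**(C)** Suppose that there are rational curves through $y\in Y$ and that all of them are free. Let $d$ be their least $A$-degree. Consider the maps $f:(\mathbf P^1,0)\to(Y,y)$ of degree $d$, modulo $\operatorname{Aut}(\mathbf P^1,0)$. Each connected component $H$ of their parameter space is a smooth projective variety of dimension $\deg f^*T_Y-2$. It carries a universal $\mathbf P^1$-bundle $p:U\to H$, a section $S\subset U$ given by the marked point, and an evaluation map $e:U\to Y$ with $e(S)=y$. If the curves are very free, then $e$ is smooth on $U\setminus S$. See [Ko, II.2–II.3].

**Reduction to a finite map.** The middle term of the Stein factorization of $\varphi$ is
$$\operatorname{Proj}\bigoplus_{j\ge0}H^0(X,\varphi^*A^{j}).$$
This ring is the semigroup algebra of the cone over the polytope of $\varphi^*A$ [Fu, §3.4], so its Proj is a normal projective toric variety. Replacing $X$ by this variety, **we assume from now on that $\varphi$ is finite.**

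**Toric notation.** Let $T\subset X$ be the torus, $M$ its character lattice and $\mathfrak t$ its Lie algebra. Let $D_1,\dots,D_r$ be the boundary prime divisors. The corresponding primitive ray generators $v_1,\dots,v_r$ span $\mathfrak t$, because $X$ is complete. We regard $v\in\mathfrak t$ as an invariant vector field. For $m\in M$,
$$v(\chi^m)=\langle m,v\rangle\chi^m,\qquad \operatorname{div}\chi^m=\sum_i\langle m,v_i\rangle D_i .$$

Differentiating $(t,x)\mapsto\varphi(tx)$ at $t=1$ in the direction $v$ gives a section $\xi_v$ of the vector bundle $\varphi^*T_Y$ on all of $X$. The section $\xi_{v_i}$ vanishes on $D_i$, since the one-parameter subgroup $v_i$ fixes $D_i$ pointwise.

Let $Y^\circ\subset Y$ be the complement of the branch locus and of $\bigcup\varphi(D_i)$. If $\varphi(x)\in Y^\circ$, then the vectors $\xi_v(x)$, $v\in\mathfrak t$, span $T_{\varphi(x)}Y$.

## 3. Free curves are very free

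**Proposition.** *Every free rational curve $f:\mathbf P^1\to Y$ that meets $Y^\circ$ is very free.*

The source of positivity is the following observation.

**Lemma 1.** *Let $\gamma:\Gamma\to X$ be a morphism from a connected reduced complete curve, and let $\omega\in H^0(\Gamma,\gamma^*\varphi^*\Omega_Y)$. If $\gamma(\Gamma)$ meets $D_i$, then $\omega(\xi_{v_i})=0$ on $\Gamma$.*

*Proof.* The function $\omega(\xi_{v_i})$ is regular, hence constant, and it vanishes over $D_i$. ∎

It remains to show that a connected lift of $f$ meets enough divisors $D_i$ for the corresponding $v_i$ to span $\mathfrak t$. For $X=\mathbf P^n$ this is automatic. In general we compare the different lifts.

### The lifts

Let $\pi:Z\to X$ be the normalization of $X$ in a Galois closure of $\mathbf C(X)/\mathbf C(Y)$. Thus $Y=Z/G$ and $X=Z/K$ for finite groups $K\subset G$. Each $v\in\mathfrak t$ extends uniquely to a derivation of $\mathbf C(Z)$.

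Let $V$ be the component of the space of free curves that contains $f$, and put
$$W=(V\times\mathbf P^1)\times_YZ .$$
By (B), $W$ is smooth over $Z$. Hence its connected components are normal and irreducible, and they dominate $Z$. The group $G$ permutes them transitively, since $W/G=V\times\mathbf P^1$ is connected.

For a component $C$ of $W$, let $C\to V_C\to V$ be the Stein factorization. We call the reduced fibres of $C\to V_C$ the *$C$-curves*. They are connected and complete.

Say that $C$ *sees* a prime divisor $D\subset X$ if the image in $X$ of every $C$-curve meets $D$. If $C$ does not see $D$, then the general $C$-curve misses $D$, by properness. Define

- $\mathfrak t_C\subset\mathfrak t$, the span of those $v_i$ for which $C$ sees $D_i$;
- $M_C=M\cap\mathfrak t_C^\perp$, a lattice that spans $\mathfrak t_C^\perp$;
- $F_C=\mathbf C(Z)\cap\mathbf C(V_C)$, the intersection being taken in $\mathbf C(C)$.

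Thus $F_C$ is the field of rational functions on $Z$ that are constant on general $C$-curves. It is algebraically closed in $\mathbf C(Z)$, because $\mathbf C(V_C)$ is algebraically closed in $\mathbf C(C)$.

A rational function on the normal variety $X$ is regular away from its polar divisors. Consequently:

$(*)$ *If $C$ sees no polar divisor of $g\in\mathbf C(X)$, then $g\in F_C$. In particular, $\chi^m\in F_C$ for all $m\in M_C$.*

**Lemma 2.** $F_C=\{g\in\mathbf C(Z): v(g)=0\text{ for all }v\in\mathfrak t_C\}$.

*Proof.* Let $g\in F_C$. Choose a dense open set $V'\subset V_C$, étale over $V$, on which $g$ is regular. The evaluation map $\varepsilon:V'\times\mathbf P^1\to Y$ is smooth, so $\varepsilon^*\Omega_Y$ is a subbundle of $\Omega_{V'\times\mathbf P^1}$. Since $g$ is algebraic over $\mathbf C(Y)$, the regular form $dg$ lies in this subbundle generically, and hence everywhere.

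Pull $dg$ back to the part of $C$ over $V'$. We get a regular section of the pullback of $\Omega_Y$ whose value on $\xi_v$ is $v(g)$. Lemma 1, applied to the $C$-curves over $V'$, gives $v_i(g)=0$ whenever $C$ sees $D_i$.

Conversely, suppose that $\mathfrak t_C$ kills $g$. As $m$ runs over a basis of $M$, the forms $d\chi^m/\chi^m$ give a basis of $\Omega_{\mathbf C(Z)/\mathbf C}$. So $dg$ is a $\mathbf C(Z)$-linear combination of the $d\chi^m$ with $m\in M_C$. In characteristic zero this means that $g$ is algebraic over the field generated by these characters. They lie in $F_C$ by $(*)$, so $g\in F_C$. ∎

**Lemma 3.** *The field $F_C$ does not depend on $C$.*

*Proof.* For $\sigma\in G$ we have $\sigma^*F_{\sigma C}=F_C$. So it suffices to show that $F_C$ is stable under $G$.

Call $\sigma\in G$ a *reflection* if it fixes a prime divisor of $Z$ pointwise. The reflections generate a normal subgroup $G_0$. Outside a $G$-stable closed subset of $Z$ of codimension at least two, all point stabilizers lie in $G_0$. Hence $Z/G_0\to Y$ is a connected unramified covering outside codimension two. By (A), $G_0=G$.

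It is therefore enough to treat a reflection $\sigma$. Let $E\subset Z$ be a prime divisor that it fixes pointwise, and put $D=\pi(E)$.

*Case 1: $C$ sees $D$.* The group $K$ is transitive on the fibres of $\pi$. So for some $\tau\in K$ the component $C'=\tau C$ contains a point over $E$. This point is fixed by $\sigma$. Hence $\sigma C'=C'$, and $F_{C'}$ is stable under $\sigma$. The components $C$ and $C'$ see the same divisors of $X$, so $F_C=F_{C'}$ by Lemma 2.

*Case 2: $C$ does not see $D$.* Let $v\in\mathfrak t_C$. We first check that $v$ is tangent to $D$. This is clear if $D$ is a boundary divisor.

Otherwise $D\cap T$ is defined by an irreducible Laurent polynomial $P$. Multiplying by a character, we may assume that its constant term is nonzero. Then, for every $i$,
$$\operatorname{ord}_{D_i}P=\min\{\langle m,v_i\rangle:\chi^m\text{ occurs in }P\}\le0 .$$
So $D$ is the only polar divisor of $1/P$. By $(*)$ and Lemma 2 we get $v(P)=0$, which proves tangency.

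Near a general point of $E$, the map $\pi$ has the form $(z_1,\dots,z_n)\mapsto(z_1^a,z_2,\dots,z_n)$ in analytic coordinates. The lift of $v$ is therefore regular there and tangent to $E$.

Now take $m\in M_{\sigma C}$ and put $u=\sigma^*\chi^m/\chi^m$. The numerator lies in $\sigma^*F_{\sigma C}=F_C$, so $v$ kills it. Thus
$$v(u)=-\langle m,v\rangle\,u. \tag{1}$$

Since $\sigma$ preserves $\operatorname{ord}_E$, the function $u$ has neither a zero nor a pole along $E$. Let $s$ be the order of $\sigma$. Restricting the identity $\prod_{j=0}^{s-1}(\sigma^j)^*u=1$ to $E$ gives $(u|_E)^s=1$. So $u|_E$ is a nonzero constant. As $v$ is tangent to $E$, we have $v(u)|_E=0$, and (1) gives $\langle m,v\rangle=0$.

This proves $\mathfrak t_C\subset\mathfrak t_{\sigma C}$. By Lemma 2,
$$(\sigma^*)^{-1}F_C=F_{\sigma C}\subset F_C .$$
Equality follows because $\sigma$ has finite order. ∎

### Proof of the Proposition

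Since $\varphi$ is finite and $\rho(Y)=1$, each $\varphi(D_i)$ is an ample divisor. It therefore meets every curve of $V$. So the preimage of $D_i$ in $W$ maps onto $V$. For some component $C$, its preimage in $C$ then dominates $V$, and hence maps onto $V_C$. Thus every $D_i$ is seen by some component.

By Lemmas 2 and 3, every $v_i$ kills the common field $F_C$. For $m\in M_C$ we have $\chi^m\in F_C$, so $\langle m,v_i\rangle=0$ for all $i$, and hence $m=0$. Therefore
$$\mathfrak t_C=\mathfrak t\quad\text{for every component }C .$$

Let $\omega\in H^0(f^*\Omega_Y)$ and $t\in f^{-1}(Y^\circ)$. Choose a point of $W$ over $(f,t)$, and let $x$ be its image in $X$. The chosen point lies on a $C$-curve $\Gamma$ for some $C$. Apply Lemma 1 to the pullback of $\omega$ to $\Gamma$. It shows that $\omega(t)$ kills $\xi_v(x)$ for all $v\in\mathfrak t_C=\mathfrak t$.

These vectors span $T_{f(t)}Y$, so $\omega(t)=0$. Since $f^{-1}(Y^\circ)$ is dense in $\mathbf P^1$, we conclude that $\omega=0$. ∎

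## 4. Proof of the Theorem

Choose a very general point $y\in Y^\circ$. There is a rational curve through $y$: take the image of the closure of a one-parameter orbit through a point of $\varphi^{-1}(y)$. This settles the case $n=1$, so assume $n\ge2$. By (B) and the Proposition, every rational curve through $y$ is very free.

We finish with Mori's argument ([Mo]; see also [Ko, V.3]). Take $d$, $p:U\to H$, $S$ and $e$ as in (C). The map $e$ is proper and is smooth on $U\setminus S$, so it is surjective.

**Step 1: $e$ has finite fibres over $Y\setminus\{y\}$.** Suppose that $e$ contracts an irreducible complete curve $B\subset U$ to a point $y'\neq y$. Pull the bundle $U\to H$ back to the normalization of $B$. This gives a ruled surface $R$ with disjoint sections $S_0$ and $S_1$, mapped to $y$ and $y'$ respectively.

Let $L$ be the pullback of $A$ to $R$. It has degree $d$ on the fibres and degree $0$ on both sections. The class $S_1-S_0$ is numerically a multiple of a fibre, and intersecting with $L$ shows that the multiple is zero. Thus $S_0^2=S_0\cdot S_1=0$. Likewise $L-dS_0$ is numerically a multiple of a fibre, and intersecting with $S_0$ shows that the multiple is zero. Hence $L^2=0$, and the image of $R$ in $Y$ is a curve.

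By minimality of $d$, every map parametrized by $p(B)$ is a normalization of this curve. Its marked point is one of the finitely many preimages of $y$. So $p(B)$ is a point and $B$ is a fibre of $p$. This is a contradiction, since $e$ contracts no fibre of $p$.

**Step 2: $e$ restricts to an isomorphism $U\setminus S\to Y\setminus\{y\}$.** By Step 1, $\dim U=n$. So $e$ is étale on $U\setminus S$, and it is a connected finite étale covering over $Y\setminus\{y\}$. By (A), this covering has degree one. By Zariski's main theorem, $e^{-1}(y)$ is connected. Its points outside $S$ would be isolated, so $e^{-1}(y)=S$.

**Step 3: $U$ is the blow-up of $Y$ at $y$.** For each curve $f$ of the family, $\deg f^*T_Y=\dim H+2=n+1$. Since $f$ is very free,
$$f^*T_Y\cong\mathcal O(2)\oplus\mathcal O(1)^{n-1}.$$
The nonzero map $df:\mathcal O(2)\to f^*T_Y$ therefore vanishes nowhere. In particular $df(0)\ne0$, which gives $\mathfrak m_y\mathcal O_U=\mathcal O_U(-S)$.

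Thus $e$ lifts to a birational morphism $U\to\operatorname{Bl}_yY$. The lift is an isomorphism away from $S$ and maps $S$ onto the exceptional divisor. A birational morphism of smooth projective varieties that contracts no divisor is an isomorphism.

**Step 4: conclusion.** By Step 3, $H\cong S\cong\mathbf P^{n-1}$ and $\mathcal O_S(S)\cong\mathcal O(-1)$. The bundle $U$ and its section $S$ are determined by the extension
$$0\to\mathcal O\to p_*\mathcal O_U(S)\to\mathcal O(-1)\to0 .$$
This extension splits, because $H^1(\mathbf P^{n-1},\mathcal O(1))=0$. So $(U,S)$ is isomorphic to the blow-up of $\mathbf P^n$ at a point, with its exceptional divisor. Contracting $S$ gives $Y\cong\mathbf P^n$. ∎

## 5. Why the lifts have to be compared

This section is not used in the proof.

Lemma 2 of [OW], in the arXiv version, concerns the following data:

- a surjection $\varphi:X\to Y$ of smooth projective varieties;
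- a dominating family of curves $\mathcal C_Y\to\mathcal M$ on $Y$;
- an irreducible component $\mathcal C_X$ of $X\times_Y\mathcal C_Y$ that dominates $\mathcal C_Y$.

It asserts that a prime divisor $D\subset X$ with $\varphi_*D$ ample meets every connected component of every fibre of $\mathcal C_X\to\mathcal M$.

For a counterexample, let $X=\mathcal C_Y=\mathbf P^1\times\mathbf P^1$, both mapping to $Y=\operatorname{Sym}^2\mathbf P^1=\mathbf P^2$ by the quotient map. Let $\mathcal C_Y\to\mathcal M=\mathbf P^1$ be the first projection, let $\mathcal C_X$ be the diagonal component, and let $D=\{0\}\times\mathbf P^1$. Then $\varphi_*D$ is a line, but $D$ misses all fibres except one. Ampleness shows only that *some* component of the fibre product sees $D$.

The difficulty cannot be removed by arguing only near general minimal curves. Let $Y=(\mathbf P^1)^3/(\mathbf Z/3)$, where the group permutes the factors cyclically. This variety is $\mathbf Q$-factorial, has Picard number one, and is singular only along the image of the small diagonal. For $b\ne c$, the image of $\mathbf P^1\times\{b\}\times\{c\}$ lies in the smooth locus, where the quotient map is étale. These curves form a dominating family with
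$$f^*T_Y\cong\mathcal O(2)\oplus\mathcal O^{2}.$$
So the Proposition fails for this $Y$, and any proof of it must use the smoothness of $Y$ away from the curves. Our proof does so through (A), in Lemma 3.

## References

[AWZ] P. Achinger, J. Witaszek, M. Zdanowicz, *Global Frobenius liftability I*, J. Eur. Math. Soc. 23 (2021); arXiv:1708.03777.

[Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

[HM1] J.-M. Hwang, N. Mok, *Projective manifolds dominated by abelian varieties*, Math. Z. 238 (2001), 89–100.

[HM2] J.-M. Hwang, N. Mok, *Finite morphisms onto Fano manifolds of Picard number 1 which have rational curves with trivial normal bundles*, J. Algebraic Geom. 12 (2003), 627–651.

[Ja] K. Jaczewski, *Generalized Euler sequence and toric varieties*, Contemp. Math. 162 (1994), 227–247.

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

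[La] R. Lazarsfeld, *Some applications of the theory of positive vector bundles*, in: Complete Intersections (Acireale, 1983), Lecture Notes in Math. 1092, Springer, 1984, 29–61.

[Mo] S. Mori, *Projective manifolds with ample tangent bundles*, Ann. of Math. 110 (1979), 593–606.

[OW] G. Occhetta, J. A. Wiśniewski, *On Euler–Jaczewski sequence and Remmert–Van de Ven problem for toric varieties*, Math. Z. 241 (2002), 35–44; arXiv:math/0105166.

[Se] J.-P. Serre, *On the fundamental group of a unirational variety*, J. London Math. Soc. 34 (1959), 481–484.

[To] B. Totaro, *Endomorphisms of Fano 3-folds and log Bott vanishing*, arXiv:2305.18660.
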